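\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}[1]{{\widetilde{#1}}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\In}{In}

\begin{document}

\title{thickenings and aspherical $PD_4$-pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $\pi$ has a finite 2-dimensional $K(\pi,1)$ complex then every
$PD_4$-pair $(X,Y)$ with $X\simeq K(\pi,1)$ is homotopy equivalent to a smooth
2-handlebody, once the mapping cylinder of a suitable $\Z\pi$-homology
equivalence has been added over $Y$. No further hypothesis on $\pi$ is needed,
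and $Y$ need not be a manifold. There is a similar existence theorem for many
groups of cohomological dimension 3. On the other hand, no algorithm can decide
whether a duality group of dimension 3, given by a finite aspherical complex,
is the group of a compact aspherical 4-manifold, or of an aspherical $PD_4$-pair.
\end{abstract}

\maketitle

In \cite{DH3} Davis and Hillman pose two problems: to find the fundamental groups
$\pi$ of compact aspherical 4-manifolds, and to find the boundaries which go with
a given $\pi$. For elementary amenable groups they solve both by surgery
\cite{DH1,DH2}. For other groups they work with $PD_4$-pairs $(X,Y)$ in which $X$
is aspherical. When $H^2(\pi;\Z\pi)=0$ they obtain these pairs from simple
models, by adding 1-handles and mapping cylinders of homology equivalences over
the boundary.

This leaves two gaps. When $\cd\pi=2$ they have models only for surface groups.
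Secondly, beyond the elementary amenable case they have no way of returning
from pairs to manifolds; this is their Question 5. Surgery cannot be expected to
provide one in general. According to recent preprints, the disc embedding theorem
fails for every group containing $F(2)$ \cite{OA1}, and there is a finitely
presented $PD_4$-group which is not the group of a closed aspherical 4-manifold
\cite{OA2}.

We approach both matters by adding the mapping cylinder to the given pair,
instead of to the model. Say that a 4-manifold $N$ \emph{dominates} $(X,Y)$ if
there is a degree-1 map $(N,\partial N)\to(X,Y)$ which is a homotopy equivalence
$N\to X$ and is bijective on boundary components. The map $f:\partial N\to Y$ is
then a $\Z\pi$-homology equivalence, and
$(N,\partial N)\simeq(X\cup_YMCyl(f),\partial N)$. A \emph{thickening} is a compact
connected smooth 4-manifold with handles of index at most 2.

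\begin{maintheorem}\label{A}
Let $\pi$ be a group with a finite $K(\pi,1)$ complex of dimension at most 2.
Then every $PD_4$-pair $(X,Y)$ with $X\simeq K(\pi,1)$ is dominated by an
aspherical thickening. The possible boundaries $Y$ are exactly the
$PD_3$-complexes over $K(\pi,1)$ which receive a degree-1 $\Z\pi$-homology
equivalence from the boundary of such a thickening.
\end{maintheorem}

Thus thickenings serve as building blocks in geometric dimension 2. For these
groups the existence conjecture of \cite{DH1} holds up to a homology equivalence
of the boundary, and does so smoothly. We assume neither that $\pi$ is good in
the sense of \cite{FQ} nor that it satisfies the Farrell-Jones Conjectures.
The boundary must be allowed to change even when $\pi=1$, since the Poincar\'e
homology sphere bounds no smooth contractible manifold.

Theorem \ref{A} is a case of a result which also applies when $\cd\pi=3$.
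The \emph{reduced peripheral system} of $(X,Y)$ consists of $\pi$, the orientation
character, the images $\nu_i\leq\pi$ of the groups of the boundary components,
and the images of their fundamental classes in the homology of the $\nu_i$.
A 4-manifold $M$ has \emph{enough discs} if the kernels of the homomorphisms
$\pi_1\partial_iM\to\pi_1M$ are normally generated by the boundaries of finitely
many disjoint properly embedded flat discs.

\begin{maintheorem}\label{B}
Let $M$ be a compact aspherical 4-manifold with non-empty boundary and enough
discs. Then every aspherical $PD_4$-pair with the same reduced peripheral system
as $M$ is dominated by a compact aspherical 4-manifold $N$. If $M$ and the discs
are smooth then so is $N$.
\end{maintheorem}

The hypothesis on $M$ holds for thickenings, for manifolds with $\pi_1$-injective
boundary, and for products of aspherical 3-manifolds with $S^1$. The last class
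includes the examples with $H^2(\pi;\Z\pi)\neq0$ given in \cite[\S12]{DH3}.

Theorem \ref{B} needs one model to start from. Our third result shows that when
$\cd\pi=3$ there is no effective criterion for a model to exist. In particular,
Question 3 of \cite{DH3} has no algorithmic answer if $n\geq4$.

\begin{maintheorem}\label{C}
Let $n\geq4$. There is a recursive sequence of finite aspherical complexes whose
groups $G_k$ are duality groups of dimension $n-1$, and a non-recursive set $I$,
such that
\begin{enumerate}
\item if $k\in I$ then $G_k$ is the group of a compact smooth aspherical
$n$-manifold whose boundary components are aspherical and $\pi_1$-injective;
\item if $k\notin I$ then $G_k$ is not the group of any aspherical $PD_n$-pair.
\end{enumerate}
Nor is there an algorithm to decide whether a finite aspherical complex is a
$PD_n$-complex, or whether it is homotopy equivalent to a closed $n$-manifold.
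\end{maintheorem}

We do not settle Question 1 of \cite{DH3}, which asks whether every finitely
presented group with $\cd\pi=2$ is the group of a compact aspherical 4-manifold.
Theorem \ref{A} says nothing about groups which have no finite 2-dimensional
$K(\pi,1)$ complex.

The main geometric step, Lemma \ref{discs}, is an equivariant form of an idea of
Lickorish \cite{Li}. He observed that the words which two trivial links read in
each other's meridians may be prescribed independently, subject only to linking
numbers, and used this to construct knotted contractible manifolds in $S^4$.
(See also \cite{Liv,Hi}.) Theorem \ref{C} uses the reflection group trick of
M.~W.~Davis \cite{Da08}, and his method of computing cohomology with group ring
coefficients \cite{Da98}. The idea of applying this trick to a group with
unsolvable word problem is due to Weinberger (see \cite[Chapter 11]{Da08}).

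The first two sections fix notation and define the terms used above. In \S3 we
add 2-handles to a model so as to obtain a degree-1 map to the given pair, and in
\S4 we find the discs which are to be removed. Theorem \ref{B} is proven in \S5,
Theorem \ref{A} in \S6 and Theorem \ref{C} in \S7. We end with some questions.

\section{notation and terminology}

All Poincar\'e complexes and pairs are finite. An \emph{aspherical $PD_n$-pair}
$(X,Y)$ is one with $X$ connected and aspherical. Until \S7 we take $n=4$ and
assume that $Y=\sqcup Y_i$ is non-empty. We write $\pi=\pi_1X$, $\Lambda=\Z\pi$
and $w=w_1X$, and let $\nu_i$ and $\kappa_i$ be the image and kernel of
$\pi_1Y_i\to\pi$. We fix a fundamental class $[X]\in H_4(X,Y;\Z^w)$, and write
$\partial[X]=\sum[Y_i]$. As in \cite{DH3}, a \emph{duality group of dimension $d$}
is a group $G$ with a finite $K(G,1)$ complex and $H^q(G;\Z G)=0$ for $q\neq d$.

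Since $H_q(X;\Lambda)=0$ for $q>0$, we have
\begin{equation}\label{H2}
H_2(X,Y;\Lambda)\cong H_1(Y;\Lambda)\cong
\bigoplus_i\Lambda\otimes_{\Z\nu_i}\kappa_i^{ab}.
\end{equation}
For the same reason $H_1(X,Y;\Lambda)$ embeds in $H_0(Y;\Lambda)$. Hence, by
duality, for any aspherical $PD_n$-pair
\begin{equation}\label{free}
H^{n-1}(\pi;\Z\pi)\text{ is a free abelian group.}
\end{equation}

A map $g$ from a manifold to a space with a character $w$ is \emph{oriented} if we
are given an isomorphism of the orientation system with $g^*\Z^w$. Since
$\Omega_q^{SO}=0$ for $1\leq q\leq3$, the Atiyah-Hirzebruch spectral sequence shows
that the bordism group of oriented maps from closed 3-manifolds to a space $B$ is
$H_3(B;\Z^w)$.

A map $f:(X',Y')\to(X,Y)$ of $PD_4$-pairs has \emph{degree} 1 if it is compatible
with the orientation systems and $f_*[X']=[X]$. Then
\begin{equation}\label{cap}
f_*(f^*a\cap[X'])=a\cap[X]\quad\text{for all }a\in H^*(X;\Lambda).
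\end{equation}
As $H_4(X;\Z^w)\cong H^0(X,Y;\Z)=0$, the degree may be checked on the boundary.
A degree-1 map between connected $PD_3$-complexes is onto on fundamental groups,
for it cannot lift to a proper covering space.

\section{reduced peripheral systems}

Let $X_i$ be the covering space of $X$ with group $\nu_i$. The inclusion of $Y_i$
lifts to a map $Y_i\to X_i$ which is onto on fundamental groups. Let
$z_i\in H_3(X_i;\Z^w)$ be the image of $[Y_i]$. Two aspherical pairs $(X',Y')$ and
$(X,Y)$ have \emph{the same reduced peripheral system} if there are a homotopy
equivalence $h:X'\to X$, an isomorphism $\Z^{w'}\cong h^*\Z^w$ and a bijection of
boundary components, such that $h$ lifts to homotopy equivalences $X_i'\to X_i$
taking $z_i'$ to $z_i$. This forgets the kernels $\kappa_i$, and so is much
coarser than the enhanced peripheral system of \cite{DH3}.

We define domination for pairs as we did for manifolds.

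\begin{lemma}\label{dom}
If $f:(X',Y')\to(X,Y)$ is a domination of aspherical $PD_4$-pairs then $f|_{Y'}$
is a $\Lambda$-homology equivalence, $(X',Y')\simeq(X\cup_YMCyl(f|_{Y'}),Y')$, and
the two pairs have the same reduced peripheral system.
\end{lemma}

\begin{proof}
By \eqref{cap} and duality $f$ induces isomorphisms on $H_*(X',Y';\Lambda)$, and
so on $H_*(Y';\Lambda)$, by the Five Lemma. The second assertion holds since
$f:X'\to X$ is a homotopy equivalence. The third holds since each map $Y_i'\to Y_i$
has degree 1.
\end{proof}

Deleting open product neighbourhoods of the discs, we see that $M$ has enough discs
if and only if it is obtained from a compact 4-manifold $H$ by attaching 2-handles
along a framed link $R\subset\partial H$, in such a way that each kernel of
$\pi_1\partial_iM\to\pi_1M$ is normally generated by belt circles. The components
$\partial_iH$ of $\partial H$ correspond to those of $\partial M$. The quotient of
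$\pi_1\partial_iM$ by the belt circles is the quotient of $\pi_1\partial_iH$ by the
attaching circles. Thus the condition may be restated as follows.
\begin{equation}\label{enough}
\text{The components of }R\cap\partial_iH\text{ normally generate }
\ker(\pi_1\partial_iH\to\pi_1M).
\end{equation}

If $\partial M$ is $\pi_1$-injective we may take $R$ to be empty. If $M$ is a
thickening we may take $H$ to be the union of the handles of index at most 1, for
then $\pi_1\partial H\cong\pi_1H$. If $V$ is a compact aspherical 3-manifold then
the Loop Theorem gives disjoint discs $D_k\subset V$ whose boundaries normally
generate the kernels of the homomorphisms $\pi_1\partial_iV\to\pi_1V$. The discs
$D_k\times\{1\}$ then do the same for $V\times S^1$.

\section{adding 2-handles}

In this section $M=H\cup(\text{2-handles along }R)$ and $(X,Y)$ are as in
Theorem \ref{B}, and $h:M\to X$ is a homotopy equivalence which identifies their
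reduced peripheral systems. The following lemma is standard.

\begin{lemma}\label{bordism}
Let $P_0$ and $P_1$ be closed connected $3$-manifolds with oriented maps to
$K(\nu,1)$ which are onto on fundamental groups and which represent the same
class in $H_3(\nu;\Z^w)$. Then there is an oriented bordism between these maps
which is built from $P_0\times[0,1]$ by adding $2$-handles only.
\end{lemma}

\begin{proof}
There is a connected smooth bordism, and it has a handle decomposition relative to
$P_0$ with handles of index 1, 2 and 3 only. Since $\pi_1P_0$ maps onto $\nu$ we may
slide the feet of each 1-handle until they lie in a small ball and the loop formed
by its core is null-homotopic in $K(\nu,1)$. This loop preserves orientation, so the
handle contributes a boundary summand $S^1\times D^3$. Surgery on the loop replaces
this summand by $S^2\times D^2$, which has the same boundary. The map and its
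orientation extend, and the 1-handle has become a 2-handle. We treat the 3-handles
in the same way, working from $P_1$.
\end{proof}

\begin{lemma}\label{N0}
There is a framed link $S\subset\partial H\setminus R$, with each component
null-homotopic in $\partial H$, such that the result $N_0$ of attaching $2$-handles
to $M$ along $S$ has a degree-$1$ map $f:(N_0,\partial N_0)\to(X,Y)$ which extends $h$
and is bijective on boundary components.
\end{lemma}

\begin{proof}
Represent $[Y_i]$ by an oriented map $P_i\to Y_i$, where $P_i$ is a closed connected
3-manifold. The maps from $\partial_iM$ and $P_i$ to $X_i$ are onto on fundamental
groups, and each represents $z_i$. Attach the bordisms given by Lemma \ref{bordism}
to $M$. This gives $N_0$ and $f$, with $\partial N_0=\sqcup P_i$, and $f$ has
degree 1 since it does so on the boundary.

We may isotope the new attaching circles off the belt circles of $M$, so that
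they form a link $S\subset\partial H\setminus R$. Each component is null-homotopic
in $X$, and hence in $M$. By \eqref{enough} its class in $\pi_1\partial_iH$ is a
product of conjugates of components of $R$ and their inverses. Sliding it over a
handle of $M$ multiplies this class by such a conjugate, and any conjugate may be
realized by a choice of band. After finitely many slides each component of $S$ is
null-homotopic in $\partial H$.
\end{proof}

Let $S_1,\dots,S_m$ be the components of $S$. The exterior $E$ of $R\cup S$ in
$\partial H$ is also the exterior of the belt circles in $\partial N_0$, and so
$f$ maps it to $Y$. Fix a component $E_i$ of $E$. Let $A$ be the normal closure in
$\pi_1E_i$ of all the meridians of $R\cup S$, and let $A_R$ be the normal closure of
the meridians of $R$. Then $\pi_1E_i/A=\pi_1\partial_iH$.

\begin{lemma}\label{eta}
Let $\mu_j\in\pi_1E_i$ be a meridian of $S_j$. Then there is an element
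$\eta_j\in\mu_jA_R[A,A]$ with trivial image in $\pi_1Y_i$.
\end{lemma}

\begin{proof}
The homomorphism $\beta:\pi_1E_i\to\pi_1P_i\to\pi_1Y_i$ is onto, and kills the
framing curves of $R$. By \eqref{enough} the kernel of $\pi_1E_i\to\pi$ is the
normal closure of $A$ and these framing curves. Hence $\beta(A)=\kappa_i$. It will
suffice to show that $\beta(A_R)$ maps onto $\kappa_i^{ab}$, for then
$\beta(\mu_j)\in\beta(A_R[A,A])$.

Let $D_1,\dots,D_k$ be the cocores of the handles attached along $R$. Since $M$
has enough discs, \eqref{H2} for $M$ shows that they generate
$H_2(M,\partial M;\Lambda)$. Dually, $H^2(M,H;\Lambda)$ maps onto $H^2(M;\Lambda)$.

Let $H_S\subset N_0$ be the union of $H$ and the handles attached along $S$. As each
$S_j$ is null-homotopic in $H$, there is a retraction $\rho:N_0\to M$ with
$\rho(H_S)\subset H$. Since $X$ is aspherical, $f\simeq h\rho$. Therefore
$f^*H^2(X;\Lambda)$ lies in the image of $H^2(N_0,H_S;\Lambda)$. The Poincar\'e dual
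of this image is the submodule of $H_2(N_0,\partial N_0;\Lambda)$ generated by
$D_1,\dots,D_k$. It now follows from \eqref{cap} that the images of these discs
generate $H_2(X,Y;\Lambda)$.

Their boundaries are meridians of $R$. Thus these meridians generate the right hand
side of \eqref{H2}, and each lies in a single summand. Since $\Lambda$ is free over
$\Z\nu_i$, those in $E_i$ generate $\kappa_i^{ab}$ as a $\Z\nu_i$-module.
\end{proof}

\section{discs with prescribed intersections}

We wish to represent the elements $\eta_j$ by a trivial link in $\partial H$, and to
regard this link as a set of dotted circles. Any band sum of meridians would give
the right homology, but in general it would enlarge the fundamental group by a
perfect normal subgroup. The next lemma avoids this.

If $U=U_1\cup\dots\cup U_m$ bounds disjoint discs in a connected 3-manifold $B$ then
$\pi_1(B\setminus U)\cong\pi_1B*F(y_1,\dots,y_m)$, where $y_j$ is a meridian of $U_j$.

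\begin{lemma}\label{discs}
Let $R\sqcup S$ be a framed link in a closed connected $3$-manifold $B$, with
exterior $E$, and suppose that the components $S_1,\dots,S_m$ of $S$ are
null-homotopic in $B$. Let $\eta_j\in\mu_jA_R[A,A]\subset\pi_1E$, for $j\leq m$,
where $\mu_j$, $A_R$ and $A$ are defined as above. Then there are disjoint embedded
discs $\Delta_1,\dots,\Delta_m$ in $B$, with boundaries $U_j\subset E$, such that
\begin{enumerate}
\item $U_j$ represents the conjugacy class of $\eta_j$ in $\pi_1E$; and
\item $S_j$ represents the conjugacy class of $y_j^{\pm1}$ in $\pi_1(B\setminus U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each component $C$ of $R\cup S$ fix an orientation, a point of $C$, and a path
from the basepoint of $E$ to the meridian at that point. This defines
$\mu_C\in\pi_1E$, and we may assume that $\mu_{S_j}=\mu_j$.

Write $\eta_j$ as a product of factors $g\mu_C^{\pm1}g^{-1}$, with $g\in\pi_1E$, as
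follows. The first factor is $\mu_j$. Next come factors with $C\subset R$. The rest
arise from commutators $aba^{-1}b^{-1}$ with $a,b\in A$, where we write $a$ and $b$
as products of factors and expand without cancelling. These last factors fall into
\emph{pairs} $g\mu_Cg^{-1}$ and $g\mu_C^{-1}g^{-1}$, with the same $g$ and the same $C$.

To each factor of each $\eta_j$ assign a point of the corresponding component $C$.
Choose these points to be distinct, and so that the two points of each pair are the
ends of a short arc of $C$ which contains no other assigned point and does not contain
the fixed point of $C$.

The factor $g\mu_C^{\pm1}g^{-1}$ is represented by a lasso whose noose is the boundary
of a small meridian disc at its assigned point. The rope of the lasso follows $g$,
then the fixed path to $C$, and then runs alongside $C$ in the positive direction as
far as that point. Moving the noose along $C$ does not change the class of the lasso
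in $\pi_1E$, and this is why we were free to choose the points.

Take disjoint small discs $\delta_1,\dots,\delta_m$ near the basepoint. Start the
ropes for the factors of $\eta_j$ on $\partial\delta_j$, in the order in which the
factors occur. After homotopies in $E$ the ropes are disjoint embedded arcs which
meet the discs only at their ends. (If a rope crosses one of the small discs we push it
over the boundary of that disc.) Thicken each rope to a narrow band, inserting a
half twist if this is needed to traverse the noose in the right direction. Let
$\Delta_j$ be the union of $\delta_j$ with its bands and meridian discs. The
$\Delta_j$ are disjoint embedded discs, they meet $R\cup S$ transversely in just the
assigned points, and (1) holds.

Now pass to the universal cover $\wt B$. The preimage $\wt U$ of $U$ bounds the
disjoint lifts of the $\Delta_j$. Hence $\pi_1(\wt B\setminus\wt U)$ is free, with
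one generator for each lifted disc, and the class of a loop is given by its sequence
of signed intersections with these discs. Each lift $\wt S_l$ of $S_l$ is a circle
which maps homeomorphically to $S_l$.

Consider a pair of factors of $\eta_j$ with $C=S_l$. Their ropes are homotopic, up to
the short arc between the two assigned points. So the corresponding points of
$\wt S_l$ lie on the same lift of $\Delta_j$. They are consecutive on $\wt S_l$, and
they have opposite signs, since $\partial\Delta_j$ traverses the two nooses in
opposite directions. Thus these two letters cancel. The only intersection of
$\wt S_l$ with the discs which does not belong to a pair comes from the first factor
of $\eta_l$. Therefore $\wt S_l$ is freely homotopic in $\wt B\setminus\wt U$ to a
meridian of a lift of $U_l$, and (2) follows.
\end{proof}

\section{existence}

We may now prove Theorem \ref{B} of the introduction.

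\begin{theorem}\label{exist}
Let $M=H\cup(2\text{-handles along }R)$ be a compact aspherical $4$-manifold with
non-empty boundary which satisfies \eqref{enough}. Let $(X,Y)$ be an aspherical
$PD_4$-pair with the same reduced peripheral system. Then $(X,Y)$ is dominated by a
$4$-manifold $N$ obtained from $H$ by attaching $1$-handles and $2$-handles.
\end{theorem}

\begin{proof}
Let $S$, $N_0$ and $f$ be given by Lemma \ref{N0}, and let the $\eta_j$ be given by
Lemma \ref{eta}. Apply Lemma \ref{discs} in each component of $\partial H$. Push the
interiors of the discs $\Delta_j$ into a collar of $\partial H$, and delete thin open
neighbourhoods of the resulting discs. This turns $H$ into
$H'\cong H\natural(\natural^mS^1\times D^3)$, with
$\pi_1H'\cong\pi_1H*F(y_1,\dots,y_m)$, and turns $N_0$ into
\[
N=H'\cup(\text{2-handles along }R\cup S).
\]

Up to homotopy $H'$ is the wedge of $H$ with circles $y_1,\dots,y_m$. By part (2) of
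Lemma \ref{discs}, the handles along $S$ are attached by loops freely homotopic to
these circles. Hence the union of $H'$ with these handles is homotopy equivalent to
$H$, by a map which kills the $y_j$. This map takes each component of $R$ to a loop
freely homotopic to that same component in $H$. Therefore $N\simeq M$, and in
particular $N$ is aspherical. Moreover the inclusion of $N$ into $N_0$ induces an
isomorphism on fundamental groups, since each group is the quotient of $\pi_1H$ by the
classes of $R$. Thus $f|_N:N\to X$ is a homotopy equivalence.

It remains to map $\partial N$ to $Y$. Let $Z\subset N_0$ be the union of a collar of
$\partial N_0$ and the neighbourhoods of the pushed-in discs. We may identify $N$ with
the closure of $N_0\setminus Z$. Then $Z$ is a cobordism from $\partial N_0$ to
$\partial N$, built by attaching 2-handles along the circles $U_j$. By Lemma \ref{eta}
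and part (1) of Lemma \ref{discs}, each loop $f|_{U_j}$ is null-homotopic in $Y$.
So $f|_{\partial N_0}$ extends to a map $Z\to Y$. As a map into $X$, this extension is
homotopic to $f|_Z$ relative to $\partial N_0$, because $X$ is aspherical. We may
therefore assume that $f(Z)\subset Y$.

Now $f$ restricts to a map $(N,\partial N)\to(X,Y)$, which is bijective on boundary
components. It has degree 1, since $[N_0]$ and $[N]$ have the same image in
$H_4(N_0,Z;\Z^w)$. If $H$ is smooth then so is $N$.
\end{proof}

The pairs with $H^2(\pi;\Z\pi)=0$ studied in \cite{DH3} dominate pairs with
$\pi_1$-injective boundary. When the smaller pair is a manifold there is also a
manifold on the other side.

\begin{corollary}
If an aspherical $PD_4$-pair dominates a compact $4$-manifold $M$ with non-empty
$\pi_1$-injective boundary then it is dominated by a compact $4$-manifold, which may
be taken to be smooth if $M$ is smooth.
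\end{corollary}

\begin{proof}
This follows from Lemma \ref{dom} and Theorem \ref{exist}, with $R$ empty.
\end{proof}

\section{cohomological dimension $2$}

When $\cd\pi\leq2$ the reduced peripheral system is just $(\pi,w)$. The next result
is Theorem \ref{A} of the introduction.

\begin{theorem}
Let $K$ be a finite aspherical complex of dimension at most $2$, let $\pi=\pi_1K$, and
let $w:\pi\to\Z^\times$ be a homomorphism. Let $Y$ be a $PD_3$-complex and $p:Y\to K$
a map with $w_1Y=p^*w$, and let $X=MCyl(p)$. Then the following are equivalent:
\begin{enumerate}
\item $(X,Y)$ is a $PD_4$-pair with orientation character $w$;
\item there are a thickening $N$, a homotopy equivalence $e:N\to K$ with
$w_1N=e^*w$, and a degree-$1$ $\Z\pi$-homology equivalence $f:\partial N\to Y$ such
that $pf\simeq e|_{\partial N}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (1) holds. Since $\cd\pi\leq2$, duality gives $H_q(X,Y;\Lambda)=0$ for
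$q\leq1$. Hence $Y$ is non-empty and connected, and $\nu_1=\pi$. Moreover $z_1=0$,
since $H_3(\pi;\Z^w)=0$.

We may assume that $K$ is the complex of a presentation. Let $H$ be a 4-dimensional
1-handlebody with one handle for each generator $x$, orientable if and only if
$w(x)=1$. The relators preserve orientation, and so may be represented by a framed
link $R\subset\partial H$. Attaching 2-handles along $R$ gives a thickening
$M\simeq K$ with $w_1M=w$. This has enough discs, and by the previous paragraph it has
the same reduced peripheral system as $(X,Y)$. The manifold $N$ given by
Theorem \ref{exist} is a thickening, and (2) follows from Lemma \ref{dom}.

Suppose that (2) holds. Then $f$ extends to a map $(N,\partial N)\to(X,Y)$ which
induces chain homotopy equivalences of the absolute and relative chain complexes over
$\Lambda$. Cap product with the image of $[N]$ gives duality isomorphisms for $(X,Y)$,
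by naturality, and this class has boundary $[Y]$. Thus (1) holds.
\end{proof}

Domination preserves the intersection form. If $w=1$ and $H_2(\pi;\Z)\neq0$ then
changing the framings of $R$ gives infinitely many forms, and so no finite set of
thickenings would suffice.

\section{3-dimensional duality groups}

We shall use the theorem of Collins and Miller \cite{CM} that there is a finite
presentation whose 2-complex $K$ is aspherical and whose group $Q$ has unsolvable word
problem. The group $Q$ is infinite and torsion free. In this section $\Lambda=\Z Q$.

Let $u$ be a word in the generators of $Q$. Let $K_u$ be the 2-complex obtained from
$K$ by adding a generator $a$ and a relator $uau^{-1}a^{-2}$, and let $c:K_u\to K$ be a
retraction which kills $a$. Let $T_u$ be an orientable thickening of this presentation,
with boundary $B_u$, and let $X_u$ be the mapping cylinder of the composite
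$T_u\simeq K_u\to K$. Thus $B_u\subset T_u\subset X_u$, and $X_u$ is aspherical, with
group $Q$.

\begin{lemma}\label{chamber}
If $u=1$ in $Q$ then $X_u$ deformation retracts onto $T_u$. In all cases,
\begin{enumerate}
\item $H^q(X_u,B_u;\Lambda)=0$ for $q\neq3,4$;
\item restriction gives an isomorphism
$H^4(X_u,B_u;\Lambda)\cong H^4(T_u,B_u;\Lambda)\cong\Z$;
\item $H^3(X_u,B_u;\Lambda)$ is torsion free, and contains a copy of $\Z[\frac12]$ if
$u\neq1$ in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u=1$ in $Q$ then the new 2-cell is attached along a loop homotopic to $a^{-1}$ in
$K\vee S^1$, and so $c$ is a homotopy equivalence.

In general $C_*(K_u,K;\Lambda)$ consists of two copies of $\Lambda$, in degrees 2 and 1,
with differential $u-2$. Multiplication by $u-2$ on either side is injective. If $u=1$
it is bijective. Otherwise $u$ has infinite order, and the cokernel is a direct sum of
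copies of $\Z[t,t^{-1}]/(t-2)\cong\Z[\frac12]$. Let $J$ be this cokernel, considered as
an abelian group.

Since $c$ is a retraction, $H_0(T_u;\Lambda)\cong\Z$, $H_1(T_u;\Lambda)\cong J$, and the
higher homology groups are 0. By duality, $H^q(T_u,B_u;\Lambda)$ is $\Z$ if $q=4$, is $J$
if $q=3$, and is 0 otherwise. Similarly,
$H^{q+1}(X_u,T_u;\Lambda)\cong H^q(K_u,K;\Lambda)$ is $J$ if $q=2$ and is 0 otherwise.
The exact sequence of the triple $(X_u,T_u,B_u)$ now gives (1) and (2), and shows that
$H^3(X_u,B_u;\Lambda)$ is an extension of $J$ by $J$.
\end{proof}

We apply the reflection group trick to $(X_u,B_u)$, although this need not be a
Poincar\'e pair. Choose a flag triangulation $L$ of $B_u$. For each vertex $s$ let $D_s$
be its closed star in the barycentric subdivision. Let $\mathcal S$ be either the set of
all vertices of $L$ (the \emph{closed case}), or the set of all but one vertex $s_0$ (the
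\emph{bounded case}). Let
\[
Z_u=\bigl((\Z/2\Z)^{\mathcal S}\times X_u\bigr)/\sim,
\]
where $(g,x)\sim(gs,x)$ if $s\in\mathcal S$ and $x\in D_s$. This is a finite complex, and
a triangulation of it can be computed from $u$. Let $G_u=\pi_1Z_u$.

\begin{lemma}\label{reflect}
The complex $Z_u$ is aspherical, and $H^3(X_u,B_u;\Lambda)$ embeds in $H^3(G_u;\Z G_u)$.
In the bounded case $G_u$ is a duality group of dimension $3$, with torsion free
dualizing module.
\end{lemma}

\begin{proof}
Let $\wt X$ be the universal cover of $X_u$, and let $\wt B$ be the preimage of $B_u$,
with its induced flag triangulation. Let $\wt{\mathcal S}$ be the set of vertices lying
over $\mathcal S$, and let $W$ be the right-angled Coxeter group on $\wt{\mathcal S}$ in
which adjacent vertices commute. Define $\mathcal U=(W\times\wt X)/\sim$ in the same way
as $Z_u$. The group $W\rtimes Q$ acts on $\mathcal U$. The kernel of
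$W\rtimes Q\to(\Z/2\Z)^{\mathcal S}$ acts freely, with quotient $Z_u$.

For $v\in W$ let $\In(v)$ be the set of $s\in\wt{\mathcal S}$ such that $vs$ is shorter
than $v$. We use the following facts from \cite[Chapter 4]{Da08}. If $v\neq1$ then
$\In(v)$ spans a simplex. If $\sigma\subset\wt{\mathcal S}$ spans a simplex then $v$ is the
shortest element of the coset $vW_\sigma$ if and only if $\sigma\cap\In(v)=\emptyset$, and
is the longest if and only if $\sigma\subset\In(v)$. Every element of the coset lies on a
chain of increasing length from the shortest to the longest, with each step given by a
generator.

List the elements of $W$ as $v_1=1,v_2,\dots$ so that $vs$ precedes $v$ whenever
$s\in\In(v)$. The chambers containing a point $[v,x]$ are indexed by $vW_\sigma$, where
$\sigma=\{s\in\wt{\mathcal S}\mid x\in D_s\}$. Hence for $k>1$ the chamber $v_k\wt X$ meets
the union of the earlier chambers in a copy of $\bigcup_{s\in\In(v_k)}D_s$. This is a
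regular neighbourhood of a simplex, and so is contractible. Therefore $\mathcal U$ is
contractible, $Z_u$ is aspherical, and $H^*(G_u;\Z G_u)\cong H_c^*(\mathcal U)$.

Let $O_k$ be the open set of points which lie in no chambers other than the first $k$, and
let $O_0=\emptyset$. Then $H^*_c(\mathcal U)=\varinjlim H_c^*(O_k)$, and
$O_k\setminus O_{k-1}$ is a copy of
\[
F_k=\wt X\setminus\bigcup_{s\in\wt{\mathcal S}\setminus\In(v_k)}D_s .
\]
Let $\Omega_k=F_k\cap\wt B$. There is an exact sequence
\begin{equation}\label{strata}
H_c^{q-1}(\Omega_k)\to H^q(X_u,B_u;\Lambda)\to H_c^q(F_k)\to H^q_c(\Omega_k)\to
H^{q+1}(X_u,B_u;\Lambda).
\end{equation}

The open 3-manifold $\Omega_k$ deformation retracts onto the full subcomplex of $\wt B$
spanned by $\In(v_k)$ and, in the bounded case, the vertices over $s_0$. No two vertices
over $s_0$ are joined by an edge path of length at most 3, since edge loops of such length
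in the flag complex $L$ are null-homotopic. So at most one of them is adjacent to a vertex
of $\In(v_k)$. Thus each component of this subcomplex is a simplex, or a union of two
simplices along a non-empty face. It follows that the components of $\Omega_k$ are
contractible, and that $H_c^q(\Omega_k)$ is free abelian for $q=3$ and is 0 otherwise.

By \eqref{strata} and Lemma \ref{chamber}, $H_c^q(F_k)=0$ for $q\leq2$, while $H_c^3(F_k)$
is torsion free and contains $H^3(X_u,B_u;\Lambda)$. The exact sequences
\[
H_c^{q-1}(F_k)\to H_c^q(O_{k-1})\to H_c^q(O_k)\to H_c^q(F_k)
\]
then show that $H_c^q(O_k)=0$ for $q\leq2$, that $H^3_c(O_k)$ is torsion free, and that
the homomorphisms $H_c^3(O_{k-1})\to H_c^3(O_k)$ are injective. As $O_1=F_1$, this gives
the embedding of $H^3(X_u,B_u;\Lambda)$.

In the bounded case each $\Omega_k$ is non-empty. The preimage of $T_u$ in $\wt X$ is a
connected orientable 4-manifold with boundary $\wt B$, so part (2) of Lemma \ref{chamber}
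shows that $H_c^3(\Omega_k)$ maps onto $H^4(X_u,B_u;\Lambda)$. Hence $H_c^q(F_k)=0$ for all
$q\neq3$, and the same is true of each $O_k$ and of $\mathcal U$.
\end{proof}

The next result and its corollary give Theorem \ref{C} of the introduction.

\begin{theorem}\label{undec}
If $u=1$ in $Q$ then $Z_u$ is homotopy equivalent to a compact smooth aspherical
$4$-manifold. This manifold is closed in the closed case, and has aspherical,
$\pi_1$-injective boundary components in the bounded case. If $u\neq1$ in $Q$ then
$G_u\times\Z^{n-4}$ is not the group of an aspherical $PD_n$-pair, with or without
boundary, for any $n\geq4$.
\end{theorem}

\begin{proof}
If $u=1$ in $Q$ then the deformation retraction of $X_u$ onto $T_u$ fixes $B_u$. It
induces a deformation retraction of $Z_u$ onto $((\Z/2\Z)^{\mathcal S}\times T_u)/\sim$.
This is a compact PL 4-manifold \cite[Chapters 10 and 11]{Da08}, and so is smoothable. It
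is closed in the closed case. In the bounded case its boundary is the union of the copies of
the ball $D_{s_0}$. Each boundary component of its universal cover is then obtained from such
a ball by the reflection construction on the link of $s_0$, and is contractible, by the
argument used above for $\mathcal U$.

If $u\neq1$ in $Q$ then $H^3(G_u;\Z G_u)$ contains $\Z[\frac12]$, by Lemmas \ref{chamber}
and \ref{reflect}. Let $G=G_u\times\Z^{n-4}$. By the K\"unneth Theorem,
$H^{n-1}(G;\Z G)\cong H^3(G_u;\Z G_u)$. This is not a free abelian group, and so the last
assertion follows from \eqref{free}.
\end{proof}

\begin{corollary}
Let $n\geq4$. No algorithm decides, for a finite aspherical complex whose group is a duality
group of dimension $n-1$, whether that group is the ambient group of a $PD_n$-pair of groups,
or whether it is the group of a compact aspherical $n$-manifold. No algorithm decides whether
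a finite aspherical complex is a $PD_n$-complex, or whether it is homotopy equivalent to a
closed $n$-manifold.
\end{corollary}

\begin{proof}
Apply Theorem \ref{undec} to the complexes $Z_u\times(S^1)^{n-4}$, in the bounded and closed
cases respectively. Any such algorithm would solve the word problem in $Q$.
\end{proof}

\section{some questions}

Q1. May the hypothesis that $M$ has enough discs be dropped from Theorem \ref{B}?

\smallskip
Q2. Does Theorem \ref{A} hold for all groups with a finite $K(\pi,1)$ complex and $\cd\pi=2$,
if thickenings are replaced by arbitrary compact 4-manifolds?

Counterexamples to the Eilenberg-Ganea Conjecture and to Wall's D2 problem have now been
announced \cite{OA3,BBMN}, although the group of \cite{OA3} is not finitely presentable.
(It is asserted in \cite[\S8]{DH3} that 3-handles may be traded away when $M$ is smooth and
$\pi_1\partial M$ maps onto $\pi_1M$. We do not know how to do this in dimension 4, and have
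not used it.)

\smallskip
Q3. If $Y$ is a closed 3-manifold, may the map $\partial N\to Y$ in Theorem \ref{A} be chosen
to be a $\Z\pi_1Y$-homology equivalence?

\smallskip
Q4. The groups in Theorem \ref{C} have unsolvable word problem. Does the theorem remain true
for $n=4$ if a solution to the word problem is supplied with the complex? Is there an analogue
for $n=3$?

\end{document}
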